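\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,lmodern,indentfirst,enumerate}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}

\begin{document}
\title{Separability and complete reducibility for reductive pairs in characteristic $2$: a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field of characteristic $2$. We study triples $H<M<G$, with $M$ connected reductive, in which $H$ is $G$-completely reducible but not $M$-completely reducible. We characterize the subgroups $H$ that occur with $(G,M)$ a reductive pair, and show that $M$ can then be chosen of maximal rank. We determine all $M$ of maximal rank that occur, and all that occur with $H$ connected. This yields the simple groups $G$ for which such reductive pairs exist, and settles an open problem of Uchiyama in every type. We give applications to rationality and to conjugacy classes.
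\end{abstract}

\section{Introduction}

Let $G$ be a connected reductive algebraic group over an algebraically closed field $k$ of characteristic $p$. All subgroups are closed. Following Serre \cite{Serre}, a subgroup $H$ of $G$ is \emph{$G$-completely reducible} ($G$-cr) if each parabolic subgroup containing $H$ has a Levi subgroup containing $H$. Throughout, $M$ is a connected reductive subgroup of $G$. We call $H\le M$ a \emph{witness} for $(G,M)$ if it is $G$-cr but not $M$-cr.

Witnesses are scarce when $(G,M)$ is a \emph{reductive pair}, that is, when $\Lie M$ has an $M$-stable complement in $\Lie G$. Bate, Martin, R\"ohrle and Tange showed that the scheme-theoretic centralizer in $G$ of a witness is then not smooth \cite[Thm.~1.4]{BMRT}. They found a witness for $(G_2,A_1A_1)$ \cite[Sec.~7]{BMRT}. Uchiyama found a dihedral witness of order $14$ for $(E_7,A_7)$ \cite[Thm.~1.1]{U1}, and later witnesses for $(E_6,A_5A_1)$, $(E_8,D_8)$ and $(D_4,A_1^4)$ \cite{U2,U3}. In these examples $p=2$ and $H$ is finite. He asked whether a reductive pair can have a connected witness \cite[Open Problem~1.8]{U1}.

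\textbf{From now on $p=2$.} Our aim is to replace these examples by a classification.

\begin{thm}\label{whichG}
Let $G$ be simple.
\begin{enumerate}[(a)]
\item Some reductive pair $(G,M)$ has a witness if and only if $G$ is not of type $A_n$ or $B_2=C_2$.
\item Some reductive pair $(G,M)$ has a connected witness if and only if $G$ is of type
\[
B_n\ (n\ge6),\quad C_n\ (n\ge3),\quad D_n\ (n\ge6),\quad F_4,\quad E_7\quad\text{or}\quad E_8.
\]
\end{enumerate}
\end{thm}

We deduce this from three sharper results. The first says which $H$ occur. As in \cite{U1}, an action of $H$ on an algebraic group $N$ is \emph{separable} if $\Lie C_N(H)=(\Lie N)^H$.

\begin{thm}\label{whichH}
For a $G$-cr subgroup $H$ of $G$, the following are equivalent.
\begin{enumerate}[(i)]
\item $H$ is a witness for some reductive pair $(G,M)$.
\item $H$ is a witness for some $(G,M)$ where $M$ has maximal rank and its root system is closed in that of $G$.
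\item $H$ acts non-separably on $R_u(P)$ for some parabolic subgroup $P$ of $G$ containing $H$.
\end{enumerate}
\end{thm}

The other two say which $M$ of maximal rank occur. In them, $(G,M)$ need not be a reductive pair. We write $\Psi\subseteq\Phi$ for the root systems of $M$ and $G$ with respect to a common maximal torus, and $W(\Psi)$ for the Weyl group of $M$. A \emph{subsystem} is any set of roots stable under its own reflections.

\begin{thm}\label{whichM}
Let $M$ have maximal rank. Then $(G,M)$ has a witness if and only if
\begin{enumerate}
\item[\textup{(A)}] $\Phi$ has a subsystem $\Theta$ of type $A_2$ such that $\Theta\cap\Psi$ has type $A_1$ and some element of $W(\Psi)$ acts on $\Theta$ as $-1$.
\end{enumerate}
In that case there is a finite witness. If moreover $\Phi$ is simply laced, there is one isomorphic to $S_3$.
\end{thm}

\begin{thm}\label{connected}
Let $M$ have maximal rank. Then $(G,M)$ has a connected witness if and only if
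\begin{enumerate}
\item[\textup{(B)}] $\Phi$ has a subsystem $\Phi'$ such that $(\Phi',\Phi'\cap\Psi)$ has type $(B_3,B_2A_1)$, $(C_3,B_2A_1)$ or $(D_6,D_4A_1A_1)$.
\end{enumerate}
In that case there is a simple witness of type $A_1$.
\end{thm}

\begin{example}
The diagonal $SL_2$ in $Sp_2\times Sp_2\times Sp_2$ is a connected witness for the reductive pair $(Sp_6,\,Sp_4\times Sp_2)$. The pair $(E_7,A_7)$ of \cite{U1} has a witness of order $6$, the least possible order, but it has no connected witness. The pair $(E_7,D_6A_1)$ does have a connected witness.
\end{example}

We do not list the reductive pairs of smaller rank that have a witness. By Theorem~\ref{whichH}, they contribute no further subgroups $H$.

The closest earlier work on connected subgroups is by Bannuscher, Litterick and Uchiyama \cite[Sec.~4]{BLU}. In studying a rationality problem, they found a subgroup of type $G_2$ of $F_4$ acting non-separably on a unipotent radical. They do not discuss $M$-complete reducibility, but their calculation also shows that their subgroup is a witness for $(F_4,B_4)$. So one connected example is implicit there.

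Our method has three parts.
\begin{enumerate}
\item A version of Richardson's tangent space argument \cite{Rich} shows that witnesses act non-separably on a unipotent radical. Conversely, from any non-separable action we build $M$ by taking the semisimple part of a fixed vector.
\item We construct witnesses from (A) and (B). The finite ones are conjugates of subgroups of a torus normalizer, as in \cite{BMRT,U1,U3}. Condition (A) produces the graph automorphism of $A_2$, which Uchiyama used for a non-connected group in \cite{U2}. The connected ones elaborate on \cite[Ex.~3.45]{BMR}.
\item We show that no other $M$ of maximal rank has a witness, or a connected witness, respectively.
\end{enumerate}

The construction also applies to the two further problems treated in \cite{U1}. For a subfield $k_0$ of $k$, complete reducibility \emph{over $k_0$} is defined using only $k_0$-defined parabolic and Levi subgroups.

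\begin{thm}\label{rationality}
Let $k_0\subseteq k$ be nonperfect, and let $G$ be a $k_0$-split simple group not of type $A_n$ or $B_2$. Then $G$ has a finite $k_0$-defined subgroup that is $G$-cr but not $G$-cr over $k_0$.
\end{thm}

Subgroups that are $G$-cr but not $G$-cr over $k_0$ were known in the exceptional types and in $D_4$ \cite{BMRT,U1,U2,U3,BLU}. Next, let $G$ act on tuples by simultaneous conjugation.

\begin{thm}\label{conjugacy}
Let $M$ have maximal rank and satisfy \textup{(A)}. Then for some $N$ and some $\mathbf m\in M^N$, the set $G\cdot\mathbf m\cap M^N$ consists of infinitely many $M$-conjugacy classes.
\end{thm}

This was known for $(G_2,A_1A_1)$, $(E_6,A_5A_1)$ and $(D_4,A_1^4)$ \cite{BMRT,U2,U3}. For $(E_7,A_7)$ it was stated as \cite[Thm.~1.12]{U1} and withdrawn in \cite{U2}. We see that the statement is true, with a different tuple.

Section~2 contains preliminaries. Theorems~\ref{whichH} and~\ref{whichM} are proved in Sections~3 and~4, and Theorems~\ref{connected} and~\ref{whichG} in Section~5. Sections~6 and~7 contain the applications.

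\section{Preliminaries}
\subsection{Notation}
Subgroups, including centralizers and kernels, carry their reduced structure. Gothic letters denote Lie algebras, and $Y(G)$ is the set of cocharacters of $G$. Each $\lambda\in Y(G)$ defines a parabolic subgroup $P_\lambda$, consisting of the $g$ for which
\[
c_\lambda(g):=\lim_{a\to0}\lambda(a)g\lambda(a)^{-1}
\]
exists. The map $c_\lambda$ is the projection onto the Levi subgroup $L_\lambda=C_G(\lambda(k^*))$, with kernel $R_u(P_\lambda)$. Every pair consisting of a parabolic subgroup and one of its Levi subgroups arises in this way. For $\lambda\in Y(M)$ we put $P_\lambda(M)=P_\lambda\cap M$. A central isogeny restricts to an isomorphism between the unipotent radicals of corresponding parabolic subgroups.

\subsection{Complete reducibility and GIT}
We use the following results from \cite[Lem.~2.6, Lem.~2.12, Thm.~3.10, Cor.~3.21]{BMR} and \cite[Prop.~4.1]{Serre}.

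\begin{prop}\label{standard}
Let $H\le G$.
\begin{enumerate}[(a)]
\item If $f:G\to G'$ is surjective and $(\ker f)^\circ$ is a torus, then $H$ is $G$-cr if and only if $f(H)$ is $G'$-cr. A subgroup of a direct product is completely reducible if and only if all its projections are.
\item If $D\le G$ is diagonalizable and $H\le C_G(D)^\circ$, then $H$ is $G$-cr if and only if it is $C_G(D)^\circ$-cr. This applies in particular to Levi subgroups.
\item Linearly reductive subgroups are $G$-cr. If $H$ is $G$-cr, then so are its normal subgroups, and $H$ has no non-trivial normal unipotent subgroup.
\end{enumerate}
\end{prop}

By (c), a finite witness has even order and is not a $2$-group, so its order is at least $6$. The next result follows from \cite[Thm.~3.1]{BMR} and \cite[Thm.~3.3]{BMRT2}; see \cite[Prop.~2.4]{U1}.

\begin{prop}\label{GIT}
If $H\le P_\lambda$ is $G$-cr, then some $v\in R_u(P_\lambda)$ satisfies $vhv^{-1}=c_\lambda(h)$ for all $h\in H$.
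\end{prop}

\subsection{Root subgroups and subsystems}
Fix a maximal torus $T$ of $G$. For $\zeta\in\Phi$ let $U_\zeta$ be the root subgroup, $s_\zeta$ the reflection, and $G_\zeta=\langle U_\zeta,U_{-\zeta}\rangle$. Choose Chevalley parametrizations $\epsilon_\zeta:k\to U_\zeta$, defined over $\mathbb F_2$. Put $e_\zeta=\epsilon_\zeta'(0)$ and $n_\zeta=\epsilon_\zeta(1)\epsilon_{-\zeta}(1)\epsilon_\zeta(1)$. The $n_\zeta$ generate a finite group. Since $p=2$,
\begin{equation}\label{weyl}
n_\xi\epsilon_\zeta(a)n_\xi^{-1}=\epsilon_{s_\xi\zeta}(a).
\end{equation}

For the rest of this section let $T\le M$. We call $\Psi$ \emph{closed} if $\Phi\cap\Z\Psi=\Psi$. This is automatic when $\Phi$ is simply laced. If $\Psi$ is closed, then $(G,M)$ is a reductive pair: the root spaces for $\Phi\setminus\Psi$ span an $M$-submodule, because $\zeta+j\xi\notin\Z\Psi$ for $\zeta\in\Phi\setminus\Psi$, $\xi\in\Psi$ and $j\in\Z$.

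By Proposition~\ref{standard}(a), the existence of a witness, a connected witness, or a witness of type $A_1$ depends only on $(\Phi,\Psi)$. In types $B_n$, $C_n$ and $F_4$, the special isogenies of characteristic $2$ show that it is unchanged on passing to $(\Phi^\vee,\Psi^\vee)$. So are (A) and (B). We refer to this as \emph{duality}.

\begin{defn}
The pair $(G,M)$ is \emph{basic} if $G$ is simple and $\Z\Phi/\Z\Psi$ is a finite $2$-group.
\end{defn}

\begin{lem}\label{reduction}
Suppose that $(G,M)$ has a witness (respectively, a connected witness). Then so does a basic pair with root systems $(\Phi_1,\Phi_1\cap\Psi)$, for some subsystem $\Phi_1$ of $\Phi$.
\end{lem}
\begin{proof}
By Proposition~\ref{standard}(b) we may replace $G$ by $C_G(Z(M))^\circ$. The roots of this group are the $\zeta\in\Phi$ with $2^j\zeta\in\Z\Psi$ for some $j\geq0$. Now pass to its simple adjoint factors by Proposition~\ref{standard}(a).
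\end{proof}

Let $\Phi$ have type $B_n$, $C_n$ or $D_n$, with standard coordinates $x_1,\dots,x_n$, and let $\Psi$ have rank $n$. Then $\Psi$ is given by a partition of $\{1,\dots,n\}$ into \emph{blocks}. It contains $\pm x_i\pm x_j$ ($i\ne j$) exactly when $i,j$ lie in the same block. On a block of size $m$ it contains either all the roots proportional to the $x_i$ (type $B_m$ or $C_m$) or none of them (type $D_m$, $m\ge2$).

In $F_4$ the roots are $\pm x_i\pm x_j$ and $\pm x_i$, which form a subsystem $B_4$, together with $\frac12(\pm x_1\pm x_2\pm x_3\pm x_4)$.

\begin{lem}\label{F4}
Let $(G,M)$ be basic, with $G$ of type $F_4$ and $M\ne G$. Up to duality and conjugacy, $\Psi\subseteq B_4$.
\end{lem}
\begin{proof}
If $\Psi$ contained both a long and a short $A_2$, it would be $F_4$ or $A_2A_2$, and the latter has index $3$. So by duality we may assume that it contains no short $A_2$. Its short roots are then pairwise orthogonal or opposite. After conjugation they lie among the $\pm x_i$.
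\end{proof}

\section{Non-separable actions}

In this section $M$ may have any rank.

\begin{lem}\label{tangent}
Let $\lambda\in Y(M)$ and let $H\le P_\lambda(M)$ be $G$-cr. Put $K=c_\lambda(H)$, $U=R_u(P_\lambda)$ and $U_M=U\cap M$. If the natural map
\[
\Lie C_U(K)\longrightarrow(\fu/\fu_M)^K
\]
is surjective, then $H$ lies in a Levi subgroup of $P_\lambda(M)$.
\end{lem}
\begin{proof}
Let $X$ be the variety of fixed points of $K$ acting on $U/U_M$ by conjugation. Let $o$ be the trivial coset, and let $X_0=C_U(K)\cdot o\subseteq X$. The orbit $X_0$ is smooth and locally closed, and by hypothesis
\[
T_oX\subseteq(\fu/\fu_M)^K\subseteq T_oX_0.
\]
So $X$ is smooth at $o$, and $X_0$ contains a neighbourhood of $o$ in $X$. The group $\lambda(k^*)$ preserves $X$ and $X_0$, and it contracts $X$ to $o$. Hence $X=X_0$.

Take $v$ as in Proposition~\ref{GIT}. For $h\in H$ we have
\[
c_\lambda(h)\,v\,c_\lambda(h)^{-1}=v\,h\,c_\lambda(h)^{-1}\in vU_M.
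\]
Thus $vU_M\in X$, so $v=cm$ with $c\in C_U(K)$ and $m\in U_M$. Then $mHm^{-1}=K\le L_\lambda\cap M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{whichH}]
We saw in Section~2.3 that (ii) implies (i).

Suppose that (iii) fails. Let $(G,M)$ be a reductive pair and let $H\le P_\lambda(M)$, where $\lambda\in Y(M)$. In the notation of Lemma~\ref{tangent}, $K$ is $U$-conjugate to $H$, so it acts separably on $U$. Also $\fu_M$ is a direct summand of the $K$-module $\fu$. So the lemma applies, and $H$ is $M$-cr. Hence (i) implies (iii).

Now assume (iii). Since $H$ is $G$-cr, we can write $P=P_\lambda$ with $H\le L_\lambda$. Choose $T$ so that $\lambda\in Y(T)$, and put $U=R_u(P)$. Both $\fu^H$ and $\Lie C_U(H)$ are $\lambda$-stable, so there is a vector
\[
x\in\fu^H\setminus\Lie C_U(H)
\]
of some $\lambda$-weight $i>0$. For $j\geq1$ let $G(j)$ be the connected reductive subgroup containing $T$ with the closed root system
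\[
\{\zeta\in\Phi\mid j\text{ divides }\langle\zeta,\lambda\rangle\},
\]
and put $U(j)=U\cap G(j)$. Then $L_\lambda\le G(j)$. We show that $H$ is a witness for a conjugate of $G(2i)$.

Identify $U(i)$ with its image in the adjoint group of $G(i)$. That group has the cocharacter $\mu=\lambda/i$, for which $x$ has weight $1$. The vector $y=d\mu(1)$ is fixed by $L_\lambda$, and for roots $\zeta$ of $U(i)$ we have
\begin{equation}\label{ady}
\Ad(\epsilon_\zeta(a))y=y+\langle\zeta,\mu\rangle\,a\,e_\zeta.
\end{equation}
The stabilizer of $y$ in $U(i)$ is normalized by $T$, so it is a product of root subgroups \cite[14.4]{Borel}. By \eqref{ady} it is $U(2i)$.

Let $y+x=y'+z$ be the Jordan decomposition in the Lie algebra of the solvable group $\mu(k^*)U(i)$, with $y'$ semisimple. Then $z\in\Lie U(i)$, and $H$ fixes $y'$. Since $y'$ is tangent to a maximal torus of this solvable group \cite[11.8]{Borel}, we have $y'=\Ad(u)y$ for some $u\in U(i)$. The $\mu$-weight $1$ component of the equation $[y',z]=0$ says that $z$ has no component of weight $1$. Therefore
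\begin{equation}\label{weightone}
\text{the component of $y'$ of $\mu$-weight $1$ is $x$.}
\end{equation}
The group $u^{-1}Hu\le L_\lambda U(i)$ fixes $y$, so it lies in $L_\lambda U(2i)=P_\lambda(G(2i))$. Hence $H\le M:=uG(2i)u^{-1}$.

Suppose that $H$ is $M$-cr. Apply Proposition~\ref{GIT} to $u^{-1}Hu$ in $G(2i)$. It gives $m\in U(2i)$ such that $c=um$ centralizes $H$. Write $c=\prod_\zeta\epsilon_\zeta(c_\zeta)$. Since $\Ad(c)y=y'$, equations \eqref{ady} and \eqref{weightone} give
\[
x=\sum_{\langle\zeta,\mu\rangle=1}c_\zeta e_\zeta.
\]
This is the derivative at $0$ of the curve $a\mapsto\prod_\zeta\epsilon_\zeta(a^{\langle\zeta,\mu\rangle}c_\zeta)$. For $a\neq0$ the curve takes the value $\mu(a)c\mu(a)^{-1}$, so it lies in $C_U(H)$. Thus $x\in\Lie C_U(H)$, a contradiction. This proves (ii).
\end{proof}

\section{The finite examples}

In this section $T\le M$.

\subsection{Step 1: constructing witnesses}
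Assume (A). Write $\Theta\cap\Psi=\{\pm\gamma\}$ and $\gamma=\alpha+\beta$ with $\alpha,\beta\in\Theta$. Multiplying the element in (A) by $s_\gamma$, we obtain $w\in W(\Psi)$ interchanging $\alpha$ and $\beta$.

\begin{lem}\label{torus}
We can choose $\Theta$ so that some finite $w$-stable subgroup $S$ of $T$ satisfies
\begin{equation}\label{S}
\{\zeta\in\Phi\mid\zeta(S)=1\}=\Theta.
\end{equation}
\end{lem}
\begin{proof}
The system $\Phi\cap\Q\Theta$ is either $\Theta$ or a component of $\Phi$ of type $G_2$. In the second case it meets $\Psi$ in a proper subsystem whose Weyl group contains $-1$, that is, in $A_1A_1$. We may then take $\Theta$ to consist of the long roots of that component, and the short roots have order $3$ modulo $\Z\Theta$.

In both cases the roots trivial on $D=\ker\alpha\cap\ker\beta$ are exactly those of $\Theta$. The elements of finite order are dense in $D$. So $S=\{t\in D\mid t^r=1\}$ works for a suitable odd $r$.
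\end{proof}

Let $S$ be any finite $w$-stable subgroup of $T$ satisfying \eqref{S}. Let $n$ be a product of elements $n_\xi$, $\xi\in\Psi$, representing $w$. Set
\[
K=S\langle n\rangle,\qquad\lambda=\gamma^\vee,\qquad v(a)=\epsilon_\alpha(a)\epsilon_\beta(a)\quad(a\in k).
\]
Then $K$ is a finite subgroup of $L_\lambda\cap M$, and $n$ centralizes $G_\gamma$ by \eqref{weyl}. The group $C_G(S)^\circ$ has type $A_2$. In it $U_\gamma$ commutes with $U_\alpha$ and $U_\beta$, and
\begin{equation}\label{comm}
\epsilon_\beta(b)\epsilon_\alpha(a)=\epsilon_\alpha(a)\epsilon_\beta(b)\epsilon_\gamma(ab).
\end{equation}
Hence $nv(a)n^{-1}=v(a)\epsilon_\gamma(a^2)$, and so
\[
H_a:=v(a)Kv(a)^{-1}=\langle S,\ n\epsilon_\gamma(a^2)\rangle\le P_\lambda(M).
\]

\begin{prop}\label{construction}
For $a\ne0$, the group $H_a$ is a witness for $(G,M)$.
\end{prop}
\begin{proof}
To see that $H_a$ is $G$-cr, it suffices to show that $K$ is $L_\lambda$-cr. No root of $L_\lambda$ lies in $\Theta$, so $C_{L_\lambda}(S)^\circ=T$. Let $Q$ be a parabolic subgroup of $L_\lambda$ containing $K$. As $S$ is linearly reductive, $Q$ is defined by a cocharacter $\nu$ of $L_\lambda$ centralized by $S$. Thus $\nu\in Y(T)$. Now $K\le N_Q(T)$, and $N_Q(T)$ lies in the Levi subgroup of $Q$ defined by $\nu$, as required.

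Suppose that $H_a$ is $M$-cr. By Proposition~\ref{GIT}, some $m\in R_u(P_\lambda(M))$ centralizes $S$ and conjugates $n\epsilon_\gamma(a^2)$ to $n$. Since $\Theta\cap\Psi=\{\pm\gamma\}$, \eqref{S} forces $m\in U_\gamma$. But $U_\gamma$ centralizes $n\epsilon_\gamma(a^2)$, a contradiction.
\end{proof}

\begin{lem}\label{simplylaced}
Let $\Phi$ be simply laced. Then \textup{(A)} holds if and only if $2\alpha\in\Z\Psi$ for some $\alpha\in\Phi\setminus\Psi$. In that case there is a witness isomorphic to $S_3$.
\end{lem}
\begin{proof}
If an element of $W(\Psi)$ sends $\alpha$ to $-\alpha$, then $2\alpha\in\Z\Psi$. This gives one implication.

Conversely, write $2\alpha=\delta_1+\dots+\delta_r$ with $\delta_j\in\Psi$ and $r$ minimal. Normalize the roots to have squared length $2$. Minimality gives $(\delta_j,\delta_l)\ge0$ for all $j,l$. As $\alpha\ne\delta_j$,
\[
2\ge(2\alpha,\delta_j)=2+\sum_{l\ne j}(\delta_l,\delta_j).
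\]
So the $\delta_j$ are pairwise orthogonal, and comparing lengths gives $r=4$. Then (A) holds for the subsystem $\Theta$ spanned by $\alpha$ and $\gamma=\delta_1$, with the element $s_{\delta_1}s_{\delta_2}s_{\delta_3}s_{\delta_4}$.

The roots in the span of the $\delta_j$ are $\pm\delta_j$ and $\frac12(\pm\delta_1\pm\delta_2\pm\delta_3\pm\delta_4)$. They are the roots of a Levi subgroup $L$ of type $D_4$, and $L\cap M$ is a Levi subgroup of $M$. Take $\omega\in k^*$ of order $3$, and put
\[
t=(\delta_2^\vee+\delta_3^\vee+\delta_4^\vee)(\omega),\qquad n=n_{\delta_2}n_{\delta_3}n_{\delta_4}.
\]
Then $\langle t,n\rangle\cong S_3$, and $S=\langle t\rangle$ satisfies \eqref{S} in $L$. Proposition~\ref{construction} gives a witness for $(L,L\cap M)$ isomorphic to $S_3$; it is the one found in \cite{U3}. By Proposition~\ref{standard}(b), it is also a witness for $(G,M)$.
\end{proof}

\subsection{Step 2: pairs without witnesses}

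\begin{prop}\label{long}
Let $G$ be simple of type $B_n$, $C_n$ or $F_4$. If $\Psi$ is the set of all long roots, or of all short roots, then $(G,M)$ has no witness.
\end{prop}
\begin{proof}
By duality we may take the long roots. Let $O$ be a $W(\Psi)$-orbit of short roots, and let $V_O$ be the sum of its root spaces. Then $\Psi\cup O$ is a closed subsystem, and $O$ is the set of short roots of a component of type $B_m$. Here $m=n,2,4$ for $B_n,C_n,F_4$ respectively. In particular $\fg=\fm\oplus\bigoplus_OV_O$ as $M$-modules.

Let $H\le P_\lambda(M)$ be $G$-cr, and use the notation of Lemma~\ref{tangent}. By that lemma, it suffices to show that each $K$-fixed vector $x\in\fu\cap V_O$ lies in $\Lie C_U(K)$.

The simple subgroup of type $B_m$ belonging to $O$ is normalized by $M$. Its adjoint group is $SO(V\perp kz)$, where $\dim V=2m$ and the quadratic form $q$ has $q(z)=1$. The polar form $b$ has radical $kz$, and $M$ acts through $SO(V)$. The module $V_O$ is identified with $V$, a vector $x\in V$ corresponding to the endomorphism $y\mapsto b(y,x)z$.

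Our vector $x$ has only positive $\lambda$-weights, so $q(x)=0$. Therefore the maps
\[
y\longmapsto y+a\,b(y,x)(z+ax)\qquad(a\in k)
\]
preserve $q$. They commute with the action of $K$, they lie in the unipotent radical defined by $\lambda$, and their derivative at $a=0$ is $x$. Lifting this curve through the central isogeny gives a curve in $C_U(K)$ with tangent vector $x$.
\end{proof}

\subsection{Step 3: the classification}

\begin{lem}\label{dichotomy}
A basic pair with $M\ne G$ either satisfies \textup{(A)} or is one of the pairs in Proposition~\ref{long}.
\end{lem}
\begin{proof}
\emph{Simply laced types.} Choose a subsystem $\Psi'$ minimal among those strictly containing $\Psi$. Then $\Psi$ is a maximal closed subsystem of $\Psi'$ of the same rank. By Borel and de Siebenthal \cite{BdS}, the index $[\Z\Psi':\Z\Psi]$ is prime, so it is $2$. Apply Lemma~\ref{simplylaced} to any $\alpha\in\Psi'\setminus\Psi$.

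\emph{Type $G_2$.} The long $A_2$ has index $3$. The short $A_2$ is not the root system of a subgroup, since $p\ne3$. So $\Psi=A_1A_1$, and (A) holds with $\Theta$ the long $A_2$.

\emph{Types $B_n$ and $C_n$.} If there is just one block, or if all blocks have size $1$, we are in Proposition~\ref{long}. Otherwise we may assume that $1,2$ lie in one block and $3$ in another. Take $\Theta=\{x_i-x_j\mid i,j\le3,\ i\ne j\}$. The element $s_{x_1-x_2}s_{x_1+x_2}$ negates $x_1$ and $x_2$. The Weyl group of the block containing $3$ has an element negating $x_3$. So (A) holds.

\emph{Type $F_4$.} By Lemma~\ref{F4} we may assume $\Psi\subseteq B_4$. By the previous case, (A) holds unless $\Psi$ is $B_4$, $\{\pm x_i\}$ or $D_4$. The last is the set of long roots. In the other two cases $-1\in W(\Psi)$, and we take $\Theta$ spanned by $x_1$ and $\frac12(x_1+x_2+x_3+x_4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{whichM}]
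Under (A), Proposition~\ref{construction} and Lemma~\ref{simplylaced} give the required witnesses. Conversely, suppose that there is a witness. The basic pair given by Lemma~\ref{reduction} satisfies (A), by Proposition~\ref{long} and Lemma~\ref{dichotomy}. Hence so does $(G,M)$.
\end{proof}

\section{The connected examples}
\subsection{Step 1: symplectic and orthogonal groups}

Let $Cl(V)$ be $Sp(V)$ or $SO(V)$, with $\dim V$ even. Call a subspace \emph{null} if the bilinear form, and in the orthogonal case also the quadratic form, vanishes on it. The stabilizer of a null subspace $W$ is parabolic. Its Levi subgroups are the stabilizers of the decompositions $V=(W\oplus W')\perp V_0$ with $W'$ null.

Let $H\le Cl(V)$ act semisimply, and let $I$ be a non-trivial self-dual irreducible $H$-module. The invariant bilinear form $b_I$ on $I$ is unique up to a scalar, so it is symmetric. It is alternating, because $e\mapsto b_I(e,e)$ is the square of an invariant linear form. The $I$-isotypic component of $V$ is $I\otimes X_I(V)$, with form $b_I\otimes f$ for a non-degenerate symmetric form $f$ on $X_I(V)$. We call $X_I(V)$ \emph{alternating} if $f$ is.

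The next lemma is a variant of the well-known description of irreducible subgroups of classical groups; see \cite[Prop.~3.1]{LT}.

\begin{lem}\label{classical}
\leavevmode
\begin{enumerate}[(a)]
\item An $Sp(V)$-cr subgroup acts semisimply on $V$.
\item Let $H\le Cl(V)$ act semisimply. Then $H$ is $Cl(V)$-cr if and only if each $X_I(V)$ is alternating or has odd dimension.
\end{enumerate}
\end{lem}
\begin{proof}
(a) An irreducible submodule is non-degenerate or null, and in either case it has an invariant complement. This implies semisimplicity.

(b) Suppose that the bilinear form vanishes on a submodule with no trivial summand. Then this submodule is null, since the quadratic form restricts to the square of an invariant linear form.

Put $X=X_I(V)$. There is a unique $z\in X$ with $f(x,x)=f(x,z)^2$ for all $x$, and $f$ is alternating on $z^\perp$. There are three cases.
\begin{enumerate}[(1)]
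\item $z=0$. Then $X$ is alternating.
\item $f(z,z)\ne0$. Then $X=kz\perp z^\perp$ has odd dimension.
\item $z\ne0$ and $f(z,z)=0$. Then $X$ is not alternating. It has even dimension, since $z^\perp/kz$ is non-degenerate and alternating.
\end{enumerate}
In case (3) the submodule $I\otimes z$ is null. If $H$ were $Cl(V)$-cr, there would be a null submodule $I\otimes z'$ with $f(z',z)\ne0$. This is impossible, as $f(z',z')=f(z',z)^2$.

Suppose that case (3) never occurs. Then $V=(W\oplus W')\perp V_0$, where $W$ and $W'$ are null submodules and $V_0$ is the sum of the modules $I\otimes z$ from case (2). These are non-degenerate and pairwise non-isomorphic, so $V_0$ has no non-zero null submodule. Hence $H$ is completely reducible in the Levi subgroup $GL(W)\times Cl(V_0)$, and so it is $Cl(V)$-cr.
\end{proof}

\begin{prop}\label{Bsufficient}
If $M$ has maximal rank and satisfies \textup{(B)}, then $(G,M)$ has a simple witness of type $A_1$.
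\end{prop}
\begin{proof}
Let $L$ be the Levi subgroup with roots $\Phi\cap\Q\Phi'$. It has type $B_3$ or $C_3$ in the first two cases of (B), and type $B_6$, $C_6$ or $D_6$ in the third. By Proposition~\ref{standard}(b) we may replace $(G,M)$ by $(L,L\cap M)$. Using isogenies, we may then assume that
\[
G=Cl(V_1\perp V_2),\qquad M=M_1\times M_2,\qquad M_j=Sp(V_j)\text{ or }SO(V_j).
\]
Either $(\dim V_1,\dim V_2)=(4,2)$ and all three groups are symplectic, or $(\dim V_1,\dim V_2)=(8,4)$.

In the first case let $I$ be the natural $SL_2$-module. In the second let $I$ be its tensor product with its first Frobenius twist. This module is irreducible, and the determinant of $2\times2$ matrices is a non-degenerate invariant quadratic form on it.

Let $SL_2$ act on $V_1=I\perp I$ and $V_2=I$, with image $H\le M$. Then $X_I(V_1\perp V_2)$ has dimension $3$, while $X_I(V_1)$ has dimension $2$ and is not alternating. By Lemma~\ref{classical}, $H$ is a witness.
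\end{proof}

\subsection{Step 2: factors of type $A$}

\begin{prop}\label{typeA}
Let $(G,M)$ be a reductive pair. Suppose that every simple factor of $M$ has type $A_1$, $A_3$ or $A_7$, or that $M$ is the subsystem subgroup $A_5A_1$ of $G=E_6$. Then $(G,M)$ has no connected witness.
\end{prop}
\begin{proof}
Let $H\le M$ be connected and $G$-cr, hence reductive. Take a central isogeny $\rho:\tilde M\to M$, where $\tilde M$ is a direct product of a torus and special linear groups. Put $\tilde H=\rho^{-1}(H)^\circ$. We must show that $\tilde H$ acts semisimply on $V$ for each factor $SL(V)$ of $\tilde M$. Commuting semisimple matrix algebras generate a semisimple algebra, so it suffices to treat each simple factor of $H$. These factors are $G$-cr by Proposition~\ref{standard}(c). So we may assume that $H$ is simple.

Fix a composition series of $V$, with factors of dimensions $d_1,\dots,d_r$. We claim:
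\begin{quote}
If $a_1,\dots,a_r\in k$ satisfy $\sum d_ja_j=0$, then some $\tilde H$-endomorphism of $V$ preserves the series and acts as $a_j$ on the $j$th factor, for each $j$.
\end{quote}
Choose $\lambda\in Y(SL(V))$ defining the stabilizer of the series, and regard it also as a cocharacter of $M$. Let $x\in\mathfrak{sl}(V)$ act as $a_j$ on the $j$th weight space of $\lambda$. Then $c_\lambda(H)$ fixes $d\rho(x)$. By Proposition~\ref{GIT}, $H$ fixes a vector in $d\rho(x)+\Lie R_u(P_\lambda)$. Applying an $M$-equivariant projection $\fg\to\fm$, we see that $H$ fixes a vector in $d\rho(x)+\Lie R_u(P_\lambda(M))$.

Now $d\rho$ maps $\mathfrak n=\Lie R_u(P_\lambda(\tilde M))$ bijectively onto $\Lie R_u(P_\lambda(M))$. So this fixed vector is $d\rho(x+y)$ with $y\in\mathfrak n$. For $h\in\tilde H$,
\[
\Ad(h)(x+y)-(x+y)\in\mathfrak n\cap\ker d\rho=0.
\]
The action of $x+y$ on $V$ proves the claim.

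Suppose that $V$ is not semisimple. Choose an indecomposable summand $V'$ of length $s\ge2$, and a composition series of $V$ passing through $V'$. An endomorphism of $V'$ has only one eigenvalue. By the claim, $\sum d_ja_j=0$ implies $a_1=\dots=a_s$. This forces $s=2$, with $d_1,d_2$ odd and all other $d_j$ even.

The two factors of $V'$ are not both trivial, since $\tilde H$ is perfect. So one has dimension $d\in\{3,5,7\}$. In characteristic $2$, a simple group with an irreducible module of such a dimension $d$ has type $A_{d-1}$, and the module is a Frobenius twist of the natural module or its dual. This follows from Steinberg's tensor product theorem and \cite{Lub}.

The centre of $SL_d$ therefore acts non-trivially on this factor. It acts on the indecomposable module $V'$ by a single character, so the other factor is also non-trivial, and has dimension $d$. As $\dim V\le8$, we get $d=3$. Since $SL_3$ has no irreducible module of dimension $2$, it follows that $V=V'$ has dimension $6$.

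Thus $(G,M)=(E_6,A_5A_1)$ and $H$ has type $A_2$. Then $H$ lies in the factor $A_5$, which is the derived group of a Levi subgroup of $G$. By Proposition~\ref{standard}, $V$ is semisimple, a contradiction.
\end{proof}

\subsection{Step 3: the classification}

\begin{proof}[Proof of Theorem~\ref{connected}]
By Proposition~\ref{Bsufficient} and Lemma~\ref{reduction}, it remains to show that a basic pair with a connected witness $H$ satisfies (B). We have $\Psi\ne\Phi$, which excludes type $A_n$. Every connected reductive subgroup of $PGL_2$ is completely reducible, so not all components of $\Psi$ have type $A_1$. This excludes $G_2$.

\emph{Types $B_n$ and $C_n$.} By duality we may assume that $G=Sp(V)$, that $V=V_1\perp\dots\perp V_r$, and that $M=\prod M_j$ with $M_j=Sp(V_j)$ or $SO(V_j)$. By Lemma~\ref{classical}, $V$ is semisimple, and after renumbering some $X_I(V_1)$ is non-alternating of even dimension.

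The space $X_I(V)$ is the orthogonal sum of the $X_I(V_j)$. So it is not alternating, and it has odd dimension because $H$ is $G$-cr. We may therefore assume that $X_I(V_2)$ has odd dimension. Then $V_1$ and $V_2$ both contain a non-degenerate copy of $I$, and
\[
\dim V_1\ge2\dim I,\qquad\dim V_2\ge\dim I\ge2.
\]
If $M_1$ and $M_2$ are symplectic, two coordinates from the first block and one from the second give $(C_3,B_2A_1)$. Otherwise $I$ has a non-degenerate invariant quadratic form. Since $H$ is connected and $SO_2$ is a torus, $\dim I\ge4$. The roots $\pm x_i\pm x_j$ on four coordinates from the first block and two from the second then give $(D_6,D_4A_1A_1)$.

\emph{Type $D_n$.} There are at least two blocks, each of size at least $2$. By Proposition~\ref{typeA}, some block has size at least $4$. This gives $(D_6,D_4A_1A_1)$.

\emph{Type $F_4$.} We may assume $\Psi\subseteq B_4$. Proposition~\ref{long} excludes $\Psi=D_4$. Proposition~\ref{typeA} excludes the closed subsystem $D_3B_1$. So some block has type $B_m$ with $m\ge2$; say it contains $1$ and $2$. If $x_3+x_4\in\Psi$, the roots in the span of $x_1,x_2,x_3+x_4$ give $(C_3,B_2A_1)$. Otherwise one of $3,4$, say $4$, forms a block by itself. Then the roots in the span of $x_1,x_2,x_4$ give $(B_3,B_2A_1)$.

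\emph{Types $E_n$.} The proper subsystems of full rank and $2$-power index are as follows \cite{BdS,Dynkin}.
\[
\begin{array}{c|l|l}
\Phi&\text{all components of type }A&\text{others}\\\hline
E_6&A_5A_1&\\
E_7&A_7,\ A_3^2A_1,\ A_1^7&D_6A_1,\ D_4A_1^3\\
E_8&A_7A_1,\ A_3^2A_1^2,\ A_1^8&D_8,\ E_7A_1,\ D_6A_1^2,\ D_5A_3,\ D_4^2,\ D_4A_1^4
\end{array}
\]
Proposition~\ref{typeA} excludes the middle column. Each $\Psi$ in the last column has a Levi subsystem $\Psi'$ of type $D_4A_1A_1$. Put $\Phi'=\Phi\cap\Q\Psi'$, so that $\Phi'\cap\Psi=\Psi'$. A simply laced system of rank $6$ containing $D_4A_1A_1$ is $D_4A_1A_1$ or $D_6$. But $\Phi'$ is a Levi subsystem of $\Phi$, and the Dynkin diagram of $E_8$ has no subdiagram $D_4A_1A_1$. So $\Phi'$ has type $D_6$, and (B) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{whichG}]
By Theorems~\ref{whichH}, \ref{whichM} and~\ref{connected}, we must decide when $\Phi$ has a closed subsystem $\Psi$ satisfying (A), respectively (B). Consider the following closed subsystems of index $2$.
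\[
\begin{array}{c|cccccccc}
\Phi&B_n\,(n\ge3)&C_n\,(n\ge3)&D_n\,(n\ge4)&G_2&F_4&E_6&E_7&E_8\\\hline
\Psi&D_2B_{n-2}&C_1C_{n-1}&D_2D_{n-2}&A_1A_1&B_4&A_5A_1&D_6A_1&D_8
\end{array}
\]
They all satisfy (A), by Lemma~\ref{dichotomy}. For the types listed in (b) they satisfy (B), using the subsystems $\Phi'$ exhibited in the preceding proof.

Conversely, (A) implies $\Theta\subseteq\Q\Psi$. This is impossible in type $A_n$, where $\Phi\cap\Q\Psi=\Psi$ for every $\Psi$. Also $B_2$ has no subsystem $A_2$. This proves (a).

If $\Psi$ is closed, the case $(B_3,B_2A_1)$ of (B) cannot occur, since there a sum of two short roots of $\Psi$ is a root outside $\Psi$. So $\Phi$ contains $C_3$ or $D_6$. This happens only for the types listed in (b).
\end{proof}

\section{A rationality problem}

\begin{proof}[Proof of Theorem~\ref{rationality}]
Take $T$ split over $k_0$ and the $\epsilon_\zeta$ defined over $k_0$. Choose $M$ from the last table, and use the notation of Section~4.1, with $S$ as in the proof of Lemma~\ref{torus}. Pick $a\in k\setminus k_0$ with $a^2\in k_0$. The finite group $H_a$ is $G$-cr. It consists of separable points and is Galois stable, so it is defined over $k_0$.

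Put $U=R_u(P_\lambda)$. We have $C_U(S)=U_\alpha U_\beta U_\gamma$. By \eqref{comm}, conjugation by $n$ sends $\epsilon_\alpha(b)\epsilon_\beta(c)\epsilon_\gamma(d)$ to $\epsilon_\alpha(c)\epsilon_\beta(b)\epsilon_\gamma(d+bc)$. Hence $C_U(K)=U_\gamma$.

Suppose that $H_a$ is $G$-cr over $k_0$. Then $H_a\le uL_\lambda u^{-1}$ for some $u\in U(k_0)$, by \cite[20.5]{Borel}. So $u^{-1}v(a)$ conjugates $K$ into $L_\lambda$. Applying $c_\lambda$ shows that it centralizes $K$. Thus $u\in v(a)U_\gamma$, and the $\alpha$-coordinate of $u$ is $a\notin k_0$. This is a contradiction.
\end{proof}

\section{A problem of conjugacy classes}

\begin{proof}[Proof of Theorem~\ref{conjugacy}]
Use the notation of Section~4.1, and write $S=\{t_1,\dots,t_r\}$. The tuples
\[
\mathbf m(a)=\bigl(t_1,\dots,t_r,\ n\epsilon_\gamma(a^2),\ \epsilon_\gamma(1)\bigr)=v(a)\cdot\mathbf m(0)\qquad(a\in k)
\]
lie in $M^{r+2}$ and are all $G$-conjugate. Suppose that $g\cdot\mathbf m(a)=\mathbf m(b)$ with $g\in M$. Then $g\in C_M(S)$, so $g$ normalizes $G_\gamma$, the derived group of $C_M(S)^\circ$.

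Consider the images in $\operatorname{Aut}(G_\gamma)=PGL_2(k)$. That of $n$ is trivial. That of $g$ centralizes the image of $\epsilon_\gamma(1)$, so it lies in the image of $U_\gamma$. Hence $\epsilon_\gamma(a^2)$ and $\epsilon_\gamma(b^2)$ have the same image, and $a=b$. So the tuples $\mathbf m(a)$ lie in distinct $M$-conjugacy classes.
\end{proof}

\end{document}
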